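\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Rees}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\nn}{\mathfrak n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\revlex}{\textup{revlex}}

\title[Products of northeast ideals]{A short proof of the Bruns--Conca theorem on products of northeast ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bruns and Conca determined the initial ideals and primary decompositions of products of northeast ideals of maximal minors. They also showed that these products have linear resolutions and that the multi-Rees algebra is Koszul, Cohen--Macaulay and normal. We derive all of this from two short lemmas, a change of variables and a greedy algorithm. The proof needs no straightening law, no Knuth--Robinson--Schensted correspondence and no previously known case of the theorem.
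\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ and integers $m\le n$, and let $R$ be the polynomial ring over $K$ in the entries of a generic $m\times n$ matrix $X=(x_{ij})$. A pair $(t,a)$ of positive integers with $t\le m$ and $t+a\le n+1$ will be called a \emph{type}. It selects the submatrix $X_t(a)$ in rows $1,\dots,t$ and columns $a,\dots,n$, whose $t$-minors generate the \emph{northeast ideal} $I_t(a)$.

The powers of a single such ideal have long been understood. They are primary (see Bruns and Vetter \cite[(9.18)]{BV}), their resolutions were found by Akin, Buchsbaum and Weyman \cite{ABW}, and their Gr\"obner bases by Conca \cite{Co}. Berget, Bruns and Conca \cite{BBC} treated products of the ideals $I_t(1)$, and Bruns and Conca \cite[Theorem 1.3]{BC} settled the general case:

\begin{theorem}\label{main}
Let $I=I_{t_1}(a_1)\cdots I_{t_w}(a_w)$, and take initial ideals with respect to any diagonal monomial order.
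\begin{enumerate}
\item The minimal graded free resolution of $I$ is linear.
\item The products of minors that generate $I$ are a Gr\"obner basis, and $\ini(I)=\prod_i\ini(I_{t_i}(a_i))$.
\item $I$ is an intersection of powers of northeast ideals. These powers are primary, and $I$ is integrally closed.
\item The multi-Rees algebra of all the northeast ideals is Koszul, Cohen--Macaulay and normal.
\end{enumerate}
The analogues of \textup{(1)}, \textup{(3)} and \textup{(4)} hold for the initial ideals, with powers of ideals generated by indeterminates as primary components.
\end{theorem}

The only earlier proof that we know is the one in \cite{BC}, surveyed in \cite[Section 7]{BC2}. It imports the primariness of the powers, Conca's theorem, the primary decomposition of the powers of $\ini(I_t(a))$, and the theorem of \cite{BBC}. Behind these results stand the straightening law and, in part, the Knuth--Robinson--Schensted correspondence. An induction on $w$ then removes one diagonal from a monomial and reassembles the diagonals that were broken by the removal. Statement (1) is deduced from (4) by a multigraded version of a theorem of Blum \cite{B}.

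Our proof uses none of these imported results. All it needs to know about determinantal varieties is that they are irreducible. To certain staircases $C$ in the matrix, called \emph{cuts}, we attach ideals $P_C$ generated by indeterminates, and we prove two facts. First, a polynomial that vanishes to order $k$ along the variety of $I_u(b)$ has its initial monomial in $P_C^k$ for every cut $C$ of type $(u,b)$ (Lemma \ref{change}). Second, if we remove leftmost diagonals from a monomial, longest first, and get stuck, then the remainder exhibits a cut for which one of these conditions fails (Lemma \ref{stuck}). No diagonal is altered once it has been chosen. The two lemmas give (2) and (3) at once, the classical case of powers included. The factorization produced by the algorithm then gives (1) in Section \ref{secres} and (4) in Section \ref{secrees}, with the help of general results that are stated where they are used.

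Several ingredients are borrowed. The formula \eqref{inter}, the idea of enclosing $\ini(I)$ between a product and an intersection, and the plan of Section \ref{secrees} are from \cite{BC}. When all $a_i=1$, our greedy factorization is the normal form used in \cite[Proposition 4.4]{BBC} to find toric relations. It also resembles the priority queues of Ferrari and Martin \cite{FM}, and reading off a cut from a failed search goes back to Ford and Fulkerson \cite{FF}. Initial ideals of symbolic powers are compared with symbolic powers of initial ideals by Bruns and Conca \cite[Section 7]{BC3} and by Sullivant \cite[Section 5]{Su}, who uses the comparison to reprove theorems on determinantal ideals. In particular the statement of Lemma \ref{change} is known; we prove it directly, by a variant of the familiar localization argument \cite[(2.4)]{BV}. Banerjee, Ghosh and Selvaraja \cite{BGS} use colon ideals to obtain linear resolutions for a different family of products of ideals of diagonals. Our main contribution is the argument for Lemma \ref{stuck}.

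\section{Diagonals, cuts and greedy factorizations}

Throughout, $<$ is a diagonal monomial order on $R$: the initial monomial of each minor is the product of the entries on its main diagonal.

Let $(t,a)$ be a type, and consider a sequence of integers
$$
D=(d_0<d_1<\dots<d_t),\qquad d_0=a-1,\quad d_t\le n+1.
$$
We call $D$ a \emph{diagonal} of type $(t,a)$ if $d_t\le n$, and a \emph{cut} of type $(t,a)$ if $d_t=n+1$. In both cases the \emph{gaps} of $D$ are the indeterminates
$$
x_{rj},\qquad 1\le r\le t,\quad d_{r-1}<j<d_r.
$$
For a cut $C$ we write $P_C$ for the ideal generated by its gaps. For a diagonal $D$ we write $[D]$ for the $t$-minor of $X_t(a)$ in columns $d_1,\dots,d_t$, and
$$
\la D\ra=\ini([D])=x_{1d_1}\cdots x_{td_t}.
$$
Let $J_t(a)$ be the ideal generated by the monomials $\la D\ra$ with $D$ of type $(t,a)$.

We order the types by decreasing $t$ and, for equal $t$, by increasing $a$. A \emph{pattern} is a sequence $S=((t_1,a_1),\dots,(t_w,a_w))$ of types listed in this order, with repetitions allowed. In particular $t_1\ge\dots\ge t_w$, unlike in \cite{BC}. Set
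$$
I_S=I_{t_1}(a_1)\cdots I_{t_w}(a_w),\qquad J_S=J_{t_1}(a_1)\cdots J_{t_w}(a_w).
$$

\begin{definition}\label{greedy}
A \emph{factorization of pattern $S$} of a monomial $M$ is a sequence $(D_1,\dots,D_w)$ of diagonals, $D_i$ of type $(t_i,a_i)$, such that
$$
M=N\la D_1\ra\cdots\la D_w\ra
$$
for some monomial $N$. It is \emph{greedy} if, for every $i$, no gap of $D_i$ divides $N\la D_{i+1}\ra\cdots\la D_w\ra$.
\end{definition}

Thus $M\in J_S$ if and only if $M$ has a factorization of pattern $S$. We compare diagonals of the same type lexicographically as sequences of integers, and then sequences of diagonals lexicographically. To avoid confusion with the monomial order, we call the smaller of two objects \emph{earlier}.

\begin{lemma}\label{first}
A greedy factorization of $M$ is the earliest factorization of $M$ of its pattern. In particular, it is unique.
\end{lemma}

\begin{proof}
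Suppose that $(D_1,\dots,D_w)$ is greedy and $(F_1,\dots,F_w)$ is earlier. Let $i$ be minimal with $F_i\ne D_i$, and let $f_r<d_r$ be the first entries in which $F_i$ and $D_i$ differ. Then $d_{r-1}=f_{r-1}<f_r<d_r$, so $x_{rf_r}$ is a gap of $D_i$. It divides $M/(\la D_1\ra\cdots\la D_{i-1}\ra)$ and does not divide $\la D_i\ra$. This contradicts Definition \ref{greedy}.
\end{proof}

\section{Initial ideals and primary decomposition}

For a nonempty pattern $S$ let $\alpha=\min_i a_i$, and set
\begin{align*}
E(S)&=\{(t_k,b): 1\le k\le w,\ \alpha\le b\le a_k\},\\
e_{ub}&=|\{i: t_i\ge u,\ a_i\ge b\}|.
\end{align*}
If $t\ge u$ and $a\ge b$, then $I_t(a)\subset I_u(b)$ by Laplace expansion. Hence $I_S\subset I_u(b)^{e_{ub}}$ for every type $(u,b)$.

\begin{theorem}\label{primary}
One has
\begin{align}
\ini(I_S)=J_S&=\bigcap_{(u,b)\in E(S)}\ \bigcap_{C}P_C^{e_{ub}},\label{ini}\\
I_S&=\bigcap_{(u,b)\in E(S)}I_u(b)^{e_{ub}},\label{inter}
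\end{align}
where $C$ runs through the cuts of type $(u,b)$. Both intersections are primary decompositions, and $I_S$ and $J_S$ are integrally closed. Every monomial in $J_S$ has a greedy factorization of pattern $S$.
\end{theorem}

The case $w=1$ says that $J_t(a)=\ini(I_t(a))$. So the theorem contains statements (2) and (3) of Theorem \ref{main}, as well as the analogue of (3) for initial ideals. By the inclusion noted above, \eqref{inter} remains true if $(u,b)$ runs through all types, which is the form it has in \cite{BC}.

In the proof we use the radical $Q_u(b)$ of $I_u(b)$ and its symbolic powers $Q_u(b)^{(k)}$. This radical is prime. Indeed, over the algebraic closure of $K$, the $u\times(n-b+1)$ matrices of rank $<u$ are the products of a $u\times(u-1)$ matrix and a $(u-1)\times(n-b+1)$ matrix, and therefore form an irreducible variety.

\begin{proof}[Proof of Theorem \ref{primary}]
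With all intersections taken over $(u,b)\in E(S)$, we have
$$
I_S\subset\bigcap I_u(b)^{e_{ub}}\subset H,\qquad\text{where } H=\bigcap Q_u(b)^{(e_{ub})}.
$$
Lemma \ref{change} below yields the last inclusion in the chain
$$
J_S\subset\ini(I_S)\subset\ini(H)\subset\bigcap\,\bigcap_C P_C^{e_{ub}}.
$$
By Lemma \ref{stuck}, every monomial in the monomial ideal on the right has a greedy factorization of pattern $S$, and so lies in $J_S$. Thus the four ideals are equal, which proves \eqref{ini} and the last assertion. Since $I_S\subset H$ and the initial ideals agree, $I_S=H$. This proves \eqref{inter}.

If $S$ consists of $k$ copies of $(u,b)$, then $E(S)=\{(u,b)\}$, and $I_S=H$ reads $I_u(b)^k=Q_u(b)^{(k)}$. Hence $I_u(b)^k$ is primary. Finally, the symbolic powers of a prime ideal $P$ of $R$ are integrally closed, because they are defined by the order valuation of the regular local ring $R_P$. Both $I_S$ and $J_S$ are intersections of such ideals.
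\end{proof}

\begin{lemma}\label{change}
Let $C=(c_0,\dots,c_u)$ be a cut of type $(u,b)$. Then $\ini(Q_u(b)^{(k)})\subset P_C^k$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_h$ be the gaps of $C$, let $A$ be the polynomial ring over $K$ in the other indeterminates, and let $L$ be the fraction field of $A$. The columns $c_1,\dots,c_{u-1}$ of $X_u(b)$ contain no gap, and every other column of $X_u(b)$ contains exactly one. For $g_s=x_{rj}$ let $y_s$ be the $u$-minor of $X_u(b)$ in columns
$$
c_1<\dots<c_{r-1}<j<c_r<\dots<c_{u-1}.
$$
The only gap among its entries is $g_s$, and $g_s$ lies on its main diagonal. Therefore
$$
y_s=p_sg_s+q_s,\qquad p_s,q_s\in A,\quad p_s\ne0,\qquad \ini(y_s)=\ini(p_s)\,g_s.
$$
It follows that the localization $R'=L[g_1,\dots,g_h]$ of $R$ is also the polynomial ring $L[y_1,\dots,y_h]$. Let $\nn$ be its maximal ideal $(y_1,\dots,y_h)$. Modulo $\nn$ the columns $c_1,\dots,c_{u-1}$ of $X_u(b)$ stay linearly independent, since their entries lie in $L$, and the other columns fall into their span. Hence $I_u(b)R'=\nn$. Consequently $Q_u(b)R'=\nn$ and $Q_u(b)^{(k)}R'=\nn^{(k)}=\nn^k$.

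Now let $0\ne f\in Q_u(b)^{(k)}$. Clearing denominators, we can write
$$
\lambda f=\sum_{\nu_1+\dots+\nu_h\ge k}\lambda_\nu\, y_1^{\nu_1}\cdots y_h^{\nu_h},\qquad \lambda,\lambda_\nu\in A,\quad\lambda\ne0.
$$
In the initial monomial of a nonzero summand, $g_s$ has exponent $\nu_s$. These initial monomials are therefore distinct, and one of them equals $\ini(\lambda)\ini(f)$. As no gap divides $\ini(\lambda)$, we conclude that $\ini(f)\in P_C^k$.
\end{proof}

\begin{lemma}\label{stuck}
Suppose that the monomial $M$ has no greedy factorization of pattern $S$. Then $M\notin P_C^{e_{ub}}$ for some cut $C$ of some type $(u,b)\in E(S)$.
\end{lemma}

\begin{proof}
For $i=1,2,\dots$ let $D_i$ be the earliest diagonal of type $(t_i,a_i)$ for which $\la D_1\ra\cdots\la D_i\ra$ divides $M$. No gap $x_{rj}$ of $D_i$ divides the quotient, since otherwise we could lower the entry $d_r$ of $D_i$ to $j$. By hypothesis, then, there is a first $k\le w$ for which $D_k$ does not exist. Set
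$$
u=t_k,\qquad N=M/(\la D_1\ra\cdots\la D_{k-1}\ra).
$$
Then $N\notin J_u(a_k)$, and no gap of $D_1,\dots,D_{k-1}$ divides $N$.

We read off the cut from $N$, starting at the right. Put $c_u=n+1$ and
$$
c_{r-1}=\max\bigl(\{j<c_r: x_{rj}\mid N\}\cup\{\alpha+r-2\}\bigr),\qquad r=u,\dots,1.
$$
Since $c_r\ge\alpha+r-1$ for all $r$, we have $\alpha-1\le c_0<\dots<c_u$. Moreover $c_0<a_k$. Otherwise $c_{r-1}>\alpha+r-2$ for all $r$, and $N$ would be divisible by $x_{1c_0}\cdots x_{uc_{u-1}}\in J_u(a_k)$. Thus $C=(c_0,\dots,c_u)$ is a cut of type $(u,b)\in E(S)$, where $b=c_0+1$. By construction no gap of $C$ divides $N$.

Let $i<k$ and $D_i=(d_0,\dots,d_{t_i})$, and recall that $t_i\ge u$. For $r=1,\dots,u$ we have
\begin{equation}\label{cross}
d_{r-1}<c_{r-1}\quad\Longrightarrow\quad d_r\le c_{r-1}<c_r.
\end{equation}
Indeed, the premise gives $c_{r-1}>d_{r-1}\ge\alpha+r-2$. So $x_{rc_{r-1}}$ divides $N$ and cannot be a gap of $D_i$.

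By \eqref{cross}, as soon as $d_s<c_s$ for some $s\ge0$, none of the $x_{rd_r}$ with $r>s$ is a gap of $C$. Hence $\la D_i\ra$ contains at most one gap of $C$, and it contains none if $d_0<c_0$, that is, if $a_i<b$. The degree of $M$ in the gaps of $C$ is therefore at most $|\{i<k: a_i\ge b\}|$. This is less than $e_{ub}$, which counts all these indices and also the index $k$.
\end{proof}

\begin{example}
Let $m=3$, $n=5$ and $S=((3,1),(3,2),(2,3))$, and let $M$ be the monomial with the following exponents:
$$
\begin{array}{ccccc}
2&\boxed{0}&\boxed{1}&1&0\\
0&1&0&2&\boxed{0}\\
0&0&1&0&1
\end{array}
$$
The algorithm removes $x_{11}x_{22}x_{33}$ and $x_{13}x_{24}x_{35}$, and gets stuck at $N=x_{11}x_{14}x_{24}\notin J_2(3)$. The resulting cut $C=(1,4,6)$ has type $(2,2)$, and its gaps are boxed. The degree of $M$ in them is $1$, whereas $e_{22}=2$.
\end{example}

\section{Linear resolutions}\label{secres}

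A monomial ideal has \emph{linear quotients} if its minimal generators can be listed as $M_1,\dots,M_p$ so that each ideal $(M_1,\dots,M_{q-1}):M_q$ is generated by indeterminates. If the generators have the same degree, such an ideal has a linear resolution \cite[Proposition 8.2.1]{HH}. Moreover, the graded Betti numbers of a homogeneous ideal are at most those of its initial ideal \cite[Corollary 3.3.3]{HH}. Hence statement (1) of Theorem \ref{main}, for both $I_S$ and $J_S=\ini(I_S)$, follows from the next result.

\begin{theorem}\label{quotients}
The ideal $J_S$ has linear quotients.
\end{theorem}

\begin{proof}
By Theorem \ref{primary} and Lemma \ref{first}, each monomial in $J_S$ has a unique greedy factorization of pattern $S$. List the generators $M_1,\dots,M_p$ in the order of these factorizations, earliest first, and let $(D_1,\dots,D_w)$ be that of $M_q$. We show that $(M_1,\dots,M_{q-1}):M_q$ is generated by the gaps of $D_1,\dots,D_w$.

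Let $N$ be a monomial. If none of these gaps divides $N$, then $(D_1,\dots,D_w)$ is also the greedy factorization of $NM_q$. By Lemma \ref{first} there is no earlier one, so none of $M_1,\dots,M_{q-1}$ divides $NM_q$. If one of the gaps divides $N$, then the greedy factorization $(F_1,\dots,F_w)$ of $NM_q$ differs from $(D_1,\dots,D_w)$, and so is earlier. It is also the greedy factorization of $\la F_1\ra\cdots\la F_w\ra$. This divisor of $NM_q$ is therefore among $M_1,\dots,M_{q-1}$.
\end{proof}

\section{The multi-Rees algebra}\label{secrees}

Take an indeterminate $T_{ta}$ for each type, write $T^S=T_{t_1a_1}\cdots T_{t_wa_w}$, and extend $<$ to a monomial order on $R[T]$. The multi-Rees algebras of the ideals $I_t(a)$ and $J_t(a)$ are the subalgebras
$$
\Rees=\bigoplus_S I_ST^S\qquad\text{and}\qquad \Rees_{\ini}=\bigoplus_S J_ST^S
$$
of $R[T]$, where the empty pattern contributes $R$. They are standard graded if we set $\deg x_{ij}=1$ and $\deg T_{ta}=1-t$. By \eqref{ini}, $\Rees_{\ini}$ is the initial algebra of $\Rees$. The following theorem completes the proof of Theorem \ref{main}.

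\begin{theorem}\label{rees}\leavevmode
\begin{enumerate}
\item The algebras $\Rees$ and $\Rees_{\ini}$ are normal and Cohen--Macaulay.
\item Both are defined by Gr\"obner bases of quadrics, and so are Koszul.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The normalization of $\Rees$ is a subring of $R[T]$ that is multigraded in the $T_{ta}$. If $fT^S$ belongs to it, then $f$ is integral over $I_S$, and $f\in I_S$ by Theorem \ref{primary}. So $\Rees$ is normal, and likewise $\Rees_{\ini}$. A normal $K$-algebra generated by finitely many monomials is Cohen--Macaulay by Hochster's theorem \cite[6.3.5]{BH}. A graded subalgebra of a polynomial ring is Cohen--Macaulay if its initial algebra is finitely generated and Cohen--Macaulay \cite[Corollary 2.3]{CHV}. These two results apply to $\Rees_{\ini}$ and $\Rees$ in turn.

(2) Let $\cS=R[z_D]$, with one indeterminate for each diagonal $D$ of each type. Define surjective $R$-algebra homomorphisms $\Phi:\cS\to\Rees$ and $\Psi:\cS\to\Rees_{\ini}$ by
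$$
\Phi(z_D)=[D]\,T_{ta},\qquad\Psi(z_D)=\la D\ra\, T_{ta}\qquad\text{for $D$ of type }(t,a).
$$
Then $\Psi(Z)=\ini(\Phi(Z))$ for every monomial $Z$. Order the $z_D$ increasingly by type and, within a type, from earlier to later. Place the $x_{ij}$ above them, and let $<_{\revlex}$ be the resulting degree reverse lexicographic order. As in \cite{BC}, define a monomial order $\prec$ on $\cS$ by comparing the images under $\Psi$ and breaking ties with $<_{\revlex}$.

Every monomial of $\cS$ has a unique expression
$$
Z=Nz_{D_1}\cdots z_{D_w},\qquad N\in R,\quad z_{D_1}\le\dots\le z_{D_w}.
$$
Call $Z$ \emph{greedy} if $(D_1,\dots,D_w)$ is a greedy factorization of $N\la D_1\ra\cdots\la D_w\ra$. A greedy factorization, being the earliest one, lists the diagonals of each type in nondecreasing order. By Theorem \ref{primary} and Lemma \ref{first}, each monomial of $\Rees_{\ini}$ is therefore the image under $\Psi$ of exactly one greedy monomial, and this is the $<_{\revlex}$-smallest monomial with that image.

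Thus the elements $\Phi(Z)$ with $Z$ greedy have distinct initial monomials, and these are all the monomials in the initial algebra of $\Rees$. It follows that they form a $K$-basis of $\Rees$. Moreover, for any monomial $Z'$ the expansion of $\Phi(Z')$ in this basis involves only greedy $Z$ with $\Psi(Z)\le\Psi(Z')$, and hence with $Z\preceq Z'$. So $\ini_\prec(\Ker\Phi)$ contains all nongreedy monomials. It contains no greedy one, because the monomials outside it must also map onto a basis of $\Rees$. The same argument applies to $\Ker\Psi$.

If $Z$ is not greedy, then by definition a gap $x$ of some $D_i$ divides $N$ or some $\la D_j\ra$ with $j>i$. Accordingly $xz_{D_i}$ or $z_{D_i}z_{D_j}$ is a nongreedy divisor of $Z$. Hence $\ini_\prec(\Ker\Phi)=\ini_\prec(\Ker\Psi)$ is generated in degree $2$. Finally, a standard graded algebra defined by a Gr\"obner basis of quadrics is Koszul \cite[Theorem 6.7]{EH}.
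\end{proof}

\end{document}
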